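\documentclass[nofootinbib,notitlepage,twocolumn,prl,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm,mathtools,physics}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}

\newtheorem*{mainone}{Main Result 1}
\newtheorem*{maintwo}{Main Result 2}
\newtheorem*{sharpness}{Converse}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A Sharp Redundancy Threshold for Unique Branch Structure without a Length Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Observables recorded in many places are natural candidates for the classical facts that split a many-body wavefunction into branches, but they need not be compatible with one another. Riedel gave a sufficient condition on the overlaps of their records, and obtained a unique decomposition by assuming a preferred length scale. Here we find the exact condition: a layout of records forces compatibility if and only if, for each pair of observables, the graph joining their disjoint records is connected. We then obtain uniqueness with no length scale. For any pure state of $n$ qubits, consider all observables that are recorded on all but a fraction $1/[32(n+1)]$ of the $2^n$ subsets of sites. They have exactly one joint branch decomposition whose outcomes, taken $n+1$ observables at a time, are again recorded on at least three quarters of the subsets. The criterion is tested on one observable at a time and makes no reference to geometry. Shor-code states show that it cannot be relaxed by more than a factor $O(\log^2 n)$. When redundancy is measured by the inverse fractional size of a typical recording fragment, as in quantum Darwinism, the critical value is asymptotic to $\log_2 n/\ln\ln n$.
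\end{abstract}

\maketitle

We would like to read off, from a many-body state $\ket{\psi}$ alone, a preferred splitting into orthogonal branches,
\begin{equation}
\ket{\psi}=\sum_\lambda\ket{\psi_\lambda},
\end{equation}
on which the macroscopic facts take definite values. Following Riedel \cite{riedel2017}, we single out no system, apparatus or observer. The only structure given is a factorization into $n$ finite-dimensional sites,
\begin{equation}
\Hil=\bigotimes_{x=1}^n \mathcal{E}^{(x)} ,
\end{equation}
and facts are recognized by the redundant records they leave, as in quantum Darwinism \cite{zurek2009,ollivier2005,blume2006}.

The difficulty is that different facts may be recorded on overlapping regions. For one fixed partition into three or more parts there is a unique finest recorded decomposition \cite{riedel2013}, and an analogue holds for mixed states \cite{gu2026}. For observables of a distinguished system, uniqueness follows from having more than $\sqrt n$ disjoint records \cite{ollivier2005}, and most small fragments learn approximately about a single measurement \cite{brandao2015,qi2021}; see Ref.~\cite{girard2026} for a treatment by error-correcting codes. With neither structure available, Ref.~\cite{riedel2017} proved that observables are compatible if none \emph{pair-covers} another, i.e., if no two records of one together overlap every record of another. Fu found a different sufficient condition for branches that are product states \cite{fu2020}, and Ollivier treated imperfect records under the pair-covering condition and a strengthening of it \cite{ollivier2022}.

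Conditions of this kind compare observables with each other, so they do not select a preferred set. Reference~\cite{riedel2017} therefore asked for a test on \emph{individual} observables that guarantees their mutual compatibility. It gave one that depends on a length scale, and suggested that information recorded in most collections of sites might provide a better one. A recent review still lists the length scale as a drawback \cite{riedel2025}. The proposals based on circuit complexity either carry a scale of their own \cite{weingarten2022} or do not give a unique decomposition \cite{taylor2025}.

In this letter we replace pair-covering by a necessary and sufficient condition. We then show that the suggested test works, and we determine the redundancy it needs. This redundancy is logarithmic in $n$, and we find its leading constant.

A \emph{region} $\F$ is any set of sites, and $\Fb$ is its complement. Since eigenvalues serve only as labels, we identify an observable with the way it splits the state.

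\begin{definition}
An \emph{observable} $\Omega_a$ is a finite orthogonal decomposition $\ket{\psi}=\sum_i\ket{\psi_{a:i}}$. A \emph{record} of $\Omega_a$ on $\F$ is a complete set of orthogonal projectors $\Pi^\F_{a:i}$, acting on $\F$, with
\begin{equation}
\Pi^\F_{a:i}\ket{\psi}=\ket{\psi_{a:i}} .
\end{equation}
If one exists we say that $\F$ \emph{records} $\Omega_a$. Every larger region then does too.
\end{definition}

\begin{definition}
A \emph{joint branch decomposition} for a set $\A$ of observables is an orthogonal decomposition $\ket{\psi}=\sum_\lambda\ket{\psi_\lambda}$, labeled by distinct assignments $\lambda=(\lambda_a)$ of values to the members of $\A$, such that $\ket{\psi_{a:i}}=\sum_{\lambda:\lambda_a=i}\ket{\psi_\lambda}$. Zero branches are ignored. Adding up the branches that agree on a subset $S\subseteq\A$ gives another observable, the \emph{joint outcome} of $S$. A record \emph{respects} the decomposition if the branches are its eigenstates,
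\begin{equation}
\Pi^\F_{a:i}\ket{\psi_\lambda}=\delta_{i,\lambda_a}\ket{\psi_\lambda}.
\end{equation}
\end{definition}

Observables with prescribed records are \emph{compatible}, in the sense of Ref.~\cite{riedel2017}, when all those records respect one joint decomposition. Some tie to records is needed to make the decomposition unique. In a Bell state, for example, reading $X$ on the first qubit and $Z$ on the second gives one joint decomposition, and exchanging the qubits gives another.

\begin{definition}
A \emph{layout} assigns to each label $a$ a nonempty family of pairwise disjoint, nonempty regions. For $a\ne b$, the \emph{disjointness graph} is the bipartite graph with the regions of $a$ on one side, the regions of $b$ on the other, and an edge between every two that do not overlap.
\end{definition}

\newcommand{\statementone}{If all the disjointness graphs of a layout are connected, then on every state, any observables with records on that layout are compatible. If one of the graphs is disconnected, there is a state of qubits with incompatible observables recorded on that layout.}
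\begin{mainone}\statementone\end{mainone}

\begin{proof}
(Sketch.) Apply a product of record projectors to $\ket\psi$. By induction on its length, the result can depend only on which record acts last, and two disjoint records give the same result because they commute. Conversely, a cut of the graph yields Pauli records that anticommute exactly across the cut. Details are in Appendix A.
\end{proof}

If neither of two observables pair-covers the other, any two vertices on the same side have a common neighbor. The graph is then connected, so we recover the main result of Ref.~\cite{riedel2017}. The three-party example given there, which is compatible despite pair-covering, also has a connected graph. Much more overlap can be tolerated: if the graph is a long path, each record overlaps all but at most two records of the other observable.

To obtain a test on individual observables, we stop prescribing regions and sample them.

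\begin{definition}
A \emph{$p$-random} region $\G$ contains each site independently with probability $p$. Let $\delta_p(\Omega)$ be the probability that $\G$ does not record $\Omega$. The \emph{sampled redundancy} of $\Omega$ is
\begin{equation}
R_p(\Omega)=\frac{\ln\delta_p(\Omega)}{\ln(1-p)} .
\end{equation}
\end{definition}

A bit that is copied onto $R$ sites, and available nowhere else, has $R_p=R$ for every $p$. At $p=1/2$, $\delta_p$ is the fraction of all regions that fail to record $\Omega$. To state the threshold, put
\begin{equation}
\label{eq:threshold}
\begin{gathered}
m=\lfloor\log_2\dim\Hil\rfloor+1,\qquad h=\frac{\ln 2}{|\ln(1-p)|},\\
R_0=h+\max\{3h,\ \log_{1/p}(16m)\}.
\end{gathered}
\end{equation}
For qubits $m=n+1$, so $R_0=\log_{1/p}n+O(1)$ at fixed $p$. At $p=1/2$ we have $R_0=\log_2(32m)$.

\newcommand{\statementtwo}{Let $0<p\le 1/2$ and $R\ge R_0$, and let $\G$ be $p$-random. For any state $\ket\psi$, let $\A$ be the set of all observables with $R_p\ge R$, or any subset of it. Then $\A$ has exactly one joint branch decomposition in which the joint outcome of any $m$ or fewer members is recorded on $\Gb$ with probability at least $3/4$. Moreover:

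(i) If $\F$ has at most $R-R_0$ sites, then every record on $\F$ of a member of $\A$ respects the decomposition, and $\matrixel{\psi_\lambda}{O}{\psi_{\lambda'}}=0$ for all $\lambda\neq\lambda'$ and all operators $O$ on $\F$.

(ii) If $\F$ is any region such that $\F\cap\G$ records $\Omega_a\in\A$ with probability above $1/8$, then $\F$ carries a record of $\Omega_a$ that respects the decomposition.}
\begin{maintwo}\statementtwo\end{maintwo}

\begin{proof}
(Sketch.) Whenever $\G$ records one observable and $\Gb$ records another, the product of the two records gives a candidate joint decomposition. Nested choices of $\G$ give the same candidate, and Harris's correlation inequality \cite{harris1960} then forces one candidate to dominate. Repeating this, we merge any $2m$ members of $\A$.

The failure probabilities add up in this process, so it cannot be continued through a set $\A$ that may be exponentially large. However, $\Hil$ has no room for all $2^m$ joint answers to $m$ binary questions. Every product of $m$ projectors therefore reduces, on $\ket\psi$, to a linear combination of shorter ones. The short products span an invariant subspace on which all of $\A$ is represented by commuting projectors, and their joint eigenspaces give the branches. Details are in Appendix B.
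\end{proof}

Part (i) gives effective collapse: no operator on few sites can tell $\ket\psi$ from the mixture of its branches. Part (ii) supplies large records as well. For instance, if $\delta_{p/r}(\Omega_a)<7/(8r)$ for an integer $r$, then $\Omega_a$ has $r$ disjoint records that respect the decomposition.\footnote{Assign each site uniformly at random to one of $r$ regions. By Markov's inequality, each region violates the hypothesis of (ii) with probability at most $\frac87\delta_{p/r}<1/r$.}

The threshold is correct to leading order.

\newcommand{\statementconv}{Fix $0<p\le1/2$. For all large $n$ there is a state of $n$ qubits and a set of at most $n+1$ observables, each with
\[
R_p\ge \log_{1/p}n-2\log_{1/p}\ln n-O(1),
\]
that has no joint branch decomposition respected by its single-site records. Nor has it one that is recorded on $\Gb$ with probability at least $3/4$.}
\begin{sharpness}\statementconv\end{sharpness}

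The example, given in Appendix C, is a Shor-code state \cite{shor1995} with many short blocks. Any two of its observables become compatible once a suitable record is discarded, so the obstruction cannot be seen in pairs.

In quantum Darwinism, redundancy is usually measured by $1/f$, where $f$ is the fraction of the environment that a typical observer must capture \cite{blume2006}. For the exact-record version of this measure, the two results combine to give a sharp transition.

\newcommand{\statementcor}{Fix $c>0$ and let $f=c\ln\ln n/\ln n$. For a state of $n$ qubits, let $\A$ be the set of all observables that an $f$-random region records with probability at least $1/2$. If $c<\ln2$ and $n$ is large, then on every state Main Result 2 applies to $\A$ for a suitable $p$, and all single-site records respect the resulting decomposition. If $c>\ln 2$ and $n$ is large, then on some state $\A$ has no joint decomposition respected by its single-site records.}
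\begin{cor}\statementcor\end{cor}

\begin{remark}
The critical redundancy is thus $1/f\sim\log_2 n/\ln\ln n$. The restriction to $p\le1/2$ in Main Result 2 is essential. For fixed $p>1/2$, random stabilizer codes correct the erasure of $\Gb$ except with exponentially small probability \cite{bennett1997}. The logical $X$ and $Z$ then both have $R_p$ of order $n$. Yet in a logical $Y$ eigenstate $\expval{XZ}{\psi}$ is imaginary and nonzero, whereas any joint decomposition would make it real.
\end{remark}

\emph{Discussion}. Main Result 2 associates a definite set of branches with every pure state. The construction uses no distance, so it is covariant under all permutations of the sites and all single-site unitaries. By uniqueness, raising $R$ at fixed $p$ only merges branches. The requirement is mild even for very large systems: with $n=10^{100}$ qubits and $p=1/2$, a bit qualifies once it has been copied onto $338$ sites.

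This is consistent with the argument of Ref.~\cite{riedel2017} against criteria that depend only on scale-invariant features of the recording regions. That argument nests all records of one observable inside a single large record of another. Sampled redundancy counts sites, so it is not invariant under dilation. If both observables nevertheless pass the test, the offending record is simply one that does not respect the decomposition. Parts (i) and (ii) identify records that do.

Several things remain open. Like Ref.~\cite{riedel2017}, we assume exact records, and we have not proved stability under small errors. Our upper and lower thresholds at fixed $p$ differ by a term of order $\log\log n$. The test also favors records that survive the loss of sites. At $p=1/2$, an observable whose records each need $\ell$ specific sites is guaranteed to pass only if it has about $2^\ell\ln(32m)$ disjoint ones. Main Result 2 therefore complements the length-scale corollary of Ref.~\cite{riedel2017} and does not contain it. Finally, everything here concerns a single instant, and we make no claim that the branches at different times form a tree.

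\appendix

\section{Appendix A: Proof of the layout criterion}

\begin{mainone}\statementone\end{mainone}

\begin{proof}
\emph{Connected graphs.} We adapt the induction of Ref.~\cite{riedel2017}, with paths in place of common neighbors. Fix a value $i_a$ for each $a$, and abbreviate $\Pi_a^\F=\Pi^\F_{a:i_a}$. We claim that for each finite set $S$ of labels, the vector
\begin{equation}
\ket{\psi_S}=\Big(\prod_{a\in S}\Pi_a^{\F_a}\Big)\ket\psi
\end{equation}
depends neither on the order of the factors nor on which region $\F_a$ of $a$ is used.

For $|S|\le1$ this is the definition of a record. For larger $S$, the inductive hypothesis shows that every such product equals $\Pi_a^\F\ket{\psi_{S\setminus\{a\}}}$, where $\Pi_a^\F$ is its leftmost factor. If a region $\F$ of $a$ is disjoint from a region $\K$ of $b\in S\setminus\{a\}$, then
\begin{equation}
\begin{split}
\Pi_a^\F\ket{\psi_{S\setminus\{a\}}}&=\Pi_a^\F\Pi_b^\K\ket{\psi_{S\setminus\{a,b\}}}\\
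&=\Pi_b^\K\Pi_a^\F\ket{\psi_{S\setminus\{a,b\}}}=\Pi_b^\K\ket{\psi_{S\setminus\{b\}}}.
\end{split}
\end{equation}
By connectivity, the vector is the same for all regions of $a$ and of $b$. Since the pair $a,b$ was arbitrary, the claim follows.

As the values $i_a$ vary, these vectors sum to $\ket\psi$. Any record can be placed leftmost, so they are eigenstates of every record, and hence orthogonal. If there are infinitely many observables, choose a finite $S$ with the largest possible number of nonzero branches. No further observable can split one of these branches, so they are eigenstates of all the remaining records too.

\emph{A disconnected graph.} Suppose the vertices of the graph of $a$ and $b$ are divided into two nonempty parts, labeled $\sigma=0,1$, with no edge between the parts. Say that a region $\F$ of $a$ and a region $\K$ of $b$ \emph{cross} if $\sigma(\F)\ne\sigma(\K)$. At least one pair crosses, and every crossing pair overlaps. Mark one site in $\F\cap\K$ for each crossing pair. Because the regions of one observable are disjoint, this site lies in no other region of $a$ or $b$.

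Let $X_\F$ be the product of Pauli $X$ operators on the marked sites in $\F$, and $Z_\K$ the product of Pauli $Z$ operators on the marked sites in $\K$. If some $\F$ has no marked site, let $X_\F$ be $X$ on any one of its sites. In that case all regions of $b$ lie in the same part as $\F$, so they all cross a region of $a$ in the other part. They thus all have marked sites, and no $Z_\K$ acts on the substitute site. A region $\K$ without marked sites is treated in the same way. In every case,
\begin{equation}
X_\F Z_\K=(-1)^{\sigma(\F)+\sigma(\K)}Z_\K X_\F .
\end{equation}

It follows that the operators $X_\F X_{\F'}$ and $Z_\K Z_{\K'}$ all commute. Their common $+1$ eigenspace is nonzero, since it contains $\prod_{\F,\F'}(1+X_\F X_{\F'})\ket{0\cdots0}$. On any state in this space, the eigenprojectors of the $X_\F$ are records of one binary observable, and those of the $Z_\K$ are records of another. The two are incompatible, because the operators of a crossing pair anticommute and so have no common eigenvector. The remaining observables of the layout can be taken constant.\footnote{If nonconstant ones are wanted, append to each of their regions one qubit of an independent GHZ state.}
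\end{proof}

\section{Appendix B: Proof of the uniqueness theorem}

\begin{maintwo}\statementtwo\end{maintwo}

Define $\kappa\ge1$ by $(1-p)^\kappa=p$, and set
\begin{equation}
\delta=(1-p)^R,\qquad \epsilon=(2\delta)^\kappa=p^{R-h}.
\end{equation}
Every member of $\A$ has $\delta_p\le\delta$, and Eq.~\eqref{eq:threshold} gives
\begin{equation}
\label{eq:small}
\delta\le\tfrac1{16},\qquad 2m\epsilon\le\tfrac18\,p^{R-R_0}\le\tfrac18 .
\end{equation}
For any orthogonal decomposition $J$ of $\ket\psi$, write
\begin{equation}
\eta(J)=\Pr[\,\Gb\text{ does not record }J\,].
\end{equation}
Merging branches of $J$ cannot increase $\eta$.

We begin with three facts about records. Say that $\F$ \emph{separates} $\ket u$ from $\ket v$ if $\matrixel{u}{O}{v}=0$ for every operator $O$ on $\Fb$.

\begin{lemma}
\label{lem:sep}
Given subspaces $V_i$, there is a complete set of orthogonal projectors $\Pi_i$ on $\F$, with $\Pi_i$ acting as the identity on $V_i$, if and only if $\F$ separates every vector of $V_i$ from every vector of $V_j$ whenever $i\ne j$.
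\end{lemma}

\begin{proof}
Given the projectors, $\matrixel{u}{O}{v}=\matrixel{u}{\Pi_iO\Pi_j}{v}=0$. Conversely, let $V_i'$ be the span of the spaces $OV_i$, for $O$ on $\Fb$. The $V_i'$ are mutually orthogonal and invariant under all operators on $\Fb$. Their projectors therefore commute with those operators, and so act on $\F$. Add the leftover projector to any one of them.
\end{proof}

If $J$ is a joint decomposition involving $\Omega_a$, say that $\F$ \emph{reads} $\Omega_a$ in $J$ when it carries a record of $\Omega_a$ that respects $J$. By Lemma~\ref{lem:sep}, this means that $\F$ separates any two branches that disagree on $\Omega_a$. In particular, a region that reads each observable of $J$ records $J$.

\begin{lemma}
\label{lem:pass}
Let $J$ be a joint decomposition involving $\Omega_a$. If some region disjoint from $\F$ records $J$, then every record of $\Omega_a$ on $\F$ respects $J$.
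\end{lemma}

\begin{proof}
Let $Q_\lambda$ be the record of $J$, with $Q_\lambda\ket\psi=\ket{\psi_\lambda}$. It commutes with operators on $\F$, so
\[
\Pi^\F_{a:i}\ket{\psi_\lambda}=Q_\lambda\Pi^\F_{a:i}\ket\psi=Q_\lambda\ket{\psi_{a:i}}=\delta_{i,\lambda_a}\ket{\psi_\lambda}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:unique}
A finite set $S\subseteq\A$ has at most one joint decomposition with $\eta\le1/4$.
\end{lemma}

\begin{proof}
The empty set is trivial. Otherwise let $J$ and $J'$ be two such decompositions, and pick $\Omega_a\in S$. By induction they give the same joint outcome for $S\setminus\{\Omega_a\}$, with branches $\ket{\psi_s}$. Since $\frac1{16}+\frac14+\frac14<1$, there is a region $\F$ that records $\Omega_a$ while $\Fb$ records both $J$ and $J'$. By Lemma~\ref{lem:pass}, the branch labeled $(i,s)$ is $\Pi^\F_{a:i}\ket{\psi_s}$ in both.
\end{proof}

Next we need two standard facts about \emph{decreasing} families of regions, meaning families closed under taking subsets. Harris's inequality \cite{harris1960} states that any two of them satisfy
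\begin{equation}
\label{eq:harris}
\Pr[\G\in D_1\cap D_2]\ge\Pr[\G\in D_1]\,\Pr[\G\in D_2].
\end{equation}
The second fact \cite{grimmett1999} is that a decreasing family satisfies
\begin{equation}
\label{eq:amplify}
\Pr[\Gb\in D]\le\Pr[\G\in D]^{\kappa}.
\end{equation}
For completeness, let $g(x)$ be the probability of $D$ when each site is omitted independently with probability $x$. Equation~\eqref{eq:amplify} is the case $x=1-p$ of $g(x^\kappa)\le g(x)^\kappa$. Conditioning on one site writes $g=xg_1+(1-x)g_0$ with $g_1\ge g_0$. By induction on the number of sites, it then suffices that
\[
x^\kappa u^\kappa+(1-x^\kappa)v^\kappa\le[xu+(1-x)v]^\kappa\quad\text{for }u\ge v\ge0 .
\]
The two sides agree at $u=v$, and the right side has the larger derivative in $u$.

The following lemma merges two observables. Its use of a correlation inequality on incomparable families is in the spirit of Seymour \cite{seymour1973}.

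\begin{lemma}
\label{lem:glue}
Let $\Omega_a\in\A$, and let $B$ be any observable with $\eta(B)\le1/8$. The two have a joint decomposition $J$ such that
\begin{align}
\Pr[\,\G\text{ does not read }\Omega_a\text{ in }J\,]&\le2\delta,\label{eq:glue1}\\
\Pr[\,\Gb\text{ does not read }B\text{ in }J\,]&\le\eta(B)+2\delta.\label{eq:glue2}
\end{align}
\end{lemma}

\begin{proof}
Let $W$ be the family of regions $\F$ such that $\F$ records $\Omega_a$ and $\Fb$ records $B$. Its probability is $w\ge1-\frac1{16}-\frac18>\frac34$. Let $\ket{\psi_s}$ be the branches of $B$, and $Q^{\Fb}_s$ a record of it. Each $\F\in W$ gives a joint decomposition $J_\F$ with branches
\begin{equation}
\Pi^\F_{a:i}Q^{\Fb}_s\ket\psi=\Pi^\F_{a:i}\ket{\psi_s}=Q^{\Fb}_s\ket{\psi_{a:i}} .
\end{equation}
Both records respect $J_\F$. The last two expressions show that $J_\F$ is unchanged if either record is replaced by another on the same region. If $\F\subseteq\F'$ both lie in $W$, a record on $\F$ and a record on $\overline{\F'}$ can be used for both, so $J_\F=J_{\F'}$.

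Sort $W$ into classes according to the decomposition $J_\F$. For a union of classes $X$, let $X^\downarrow$ be the decreasing family of all subsets of members of $X$. We use the following observation twice:
\begin{equation}
\label{eq:obs}
\text{if }\F\in X^\downarrow\text{ records }\Omega_a,\text{ then }\F\in X .
\end{equation}
Indeed, $\F\subseteq\F'$ for some $\F'\in X$. Then $\Fb\supseteq\overline{\F'}$ records $B$, so $\F\in W$ and $J_\F=J_{\F'}$.

Let $Y=W\setminus X$. By \eqref{eq:obs}, no member of $X^\downarrow\cap Y^\downarrow$ records $\Omega_a$. Harris's inequality therefore gives
\begin{equation}
\Pr[X]\Pr[Y]\le\Pr[X^\downarrow\cap Y^\downarrow]\le\delta .
\end{equation}
Suppose every class had probability at most $2w/3$. Then we could choose $X$ with probability in $[w/3,2w/3]$: take a single class if one is large enough, and otherwise add classes until $w/3$ is reached. This would give $\delta\ge2w^2/9>1/8$, contrary to \eqref{eq:small}. Hence some class $W_1$ has probability above $2w/3>1/2$. Let $J$ be its decomposition.

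Let $E$ be the decreasing family of regions that contain no member of $W_1$. By \eqref{eq:obs}, no member of $E\cap W_1^\downarrow$ records $\Omega_a$. Harris's inequality gives $\Pr[E]\Pr[W_1^\downarrow]\le\delta$, and so $\Pr[E]\le2\delta$. A region $\F\notin E$ contains a member of $W_1$ and thus reads $\Omega_a$ in $J$, which proves \eqref{eq:glue1}. If in addition $\Fb$ records $B$, then $\F\in W$, and $\F\in W_1$ by nesting. In that case $\Fb$ reads $B$ in $J$, which proves \eqref{eq:glue2}.
\end{proof}

\begin{lemma}
\label{lem:few}
Every $S\subseteq\A$ with $|S|\le2m$ has a joint decomposition $J^S$ with $\eta(J^S)\le|S|\epsilon$. For $S'\subseteq S$, the joint outcome of $S'$ in $J^S$ is $J^{S'}$.
\end{lemma}

\begin{proof}
We induct on $|S|$, starting from the one-branch decomposition for the empty set. For $\Omega_a\in S$, apply Lemma~\ref{lem:glue} with $B=J^{S\setminus\{\Omega_a\}}$, as \eqref{eq:small} permits. This gives a joint decomposition $J_a$ of $S$. The regions that do not read $\Omega_a$ in $J_a$ form a decreasing family, so \eqref{eq:glue1} and \eqref{eq:amplify} yield
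\begin{equation}
\label{eq:each}
\Pr[\,\Gb\text{ does not read }\Omega_a\text{ in }J_a\,]\le(2\delta)^\kappa=\epsilon .
\end{equation}
A region that reads both $\Omega_a$ and $B$ records $J_a$. With \eqref{eq:glue2}, this gives
\[
\eta(J_a)\le\epsilon+(|S|-1)\epsilon+2\delta\le\tfrac14 .
\]
By Lemma~\ref{lem:unique}, all the $J_a$ are the same decomposition $J^S$. Equation~\eqref{eq:each} thus holds in $J^S$ for every member of $S$, and a union bound gives $\eta(J^S)\le|S|\epsilon$. The last statement also follows from Lemma~\ref{lem:unique}.
\end{proof}

It remains to pass from $2m$ observables to all of $\A$. We use the flat-extension method from the theory of moment problems \cite{curto1996}. Flatness comes from a familiar link between shattered sets and low-degree polynomials (see, e.g., Ref.~\cite{moran2015}).

\begin{proof}[Proof of Main Result 2]
A \emph{question} $e=(a,i)$ asks whether $\Omega_a\in\A$ has the value $i$. For a set $T$ of at most $2m$ questions, let $\ket{\psi_T}$ be the sum of those branches of $J^S$ that answer yes to all of them. Here $S$ is any set of at most $2m$ observables that includes the ones asked about, and by Lemma~\ref{lem:few} the choice does not matter. We have $\ket{\psi_\emptyset}=\ket\psi$. Orthogonality of the branches gives
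\begin{equation}
\label{eq:gram}
\braket{\psi_{T'}}{\psi_T}=\|\psi_{T\cup T'}\|^2\quad\text{if }|T\cup T'|\le2m .
\end{equation}
Define
\begin{equation}
V=\operatorname{span}\{\ket{\psi_T}:|T|\le m-1\}.
\end{equation}

\emph{Products of length $m$ lie in $V$.} Let $|T|=m$. For $U\subseteq T$, add up the branches that answer yes to the questions in $U$ and no to the rest of $T$. By inclusion--exclusion, the result is
\begin{equation}
\sum_{U\subseteq T'\subseteq T}(-1)^{|T'\setminus U|}\ket{\psi_{T'}} .
\end{equation}
These $2^m$ vectors are mutually orthogonal and $2^m>\dim\Hil$, so one of them vanishes. This expresses $\ket{\psi_T}$ through vectors $\ket{\psi_{T'}}$ with $|T'|<m$.

\emph{Commuting projectors.} For each question $e$, define a map $P_e:V\to V$ by
\begin{equation}
P_e\ket{\psi_T}=\ket{\psi_{T\cup\{e\}}},\qquad|T|\le m-1 .
\end{equation}
For $|T|,|T'|\le m-1$, Eq.~\eqref{eq:gram} gives
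\begin{equation}
\label{eq:herm}
\braket{\psi_{T'}}{\psi_{T\cup\{e\}}}=\braket{\psi_{T'\cup\{e\}}}{\psi_T}.
\end{equation}
If $\sum_Tc_T\ket{\psi_T}=0$, then \eqref{eq:herm} shows that $\sum_Tc_T\ket{\psi_{T\cup\{e\}}}$ is orthogonal to $V$. It also lies in $V$, so it is zero. Thus $P_e$ is a well-defined linear map, and by \eqref{eq:herm} it is Hermitian. For any two questions,
\begin{equation}
\matrixel{\psi_{T'}}{P_{e'}P_e}{\psi_T}=\|\psi_{T\cup T'\cup\{e,e'\}}\|^2 .
\end{equation}
The right side is symmetric in $e$ and $e'$, so the $P_e$ commute. Setting $e'=e$ shows that $P_e^2=P_e$. Finally, $\sum_iP_{(a,i)}$ is the identity on $V$ for each $a$.

\emph{Existence.} Let the $\ket{\psi_\lambda}$ be the components of $\ket\psi$ in the joint eigenspaces of the $P_e$. Each eigenspace assigns one value $\lambda_a$ to each observable. For $|T|\le m$ we have $\prod_{e\in T}P_e\ket\psi=\ket{\psi_T}$. Hence the $\ket{\psi_\lambda}$ form a joint decomposition for $\A$, and the joint outcome of any $S$ with $|S|\le m$ is $J^S$. It has $\eta(J^S)\le m\epsilon<1/4$, as required.

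\emph{Uniqueness.} Take another joint decomposition with the stated property. Let $P'_e$ project onto the span of its branches that answer yes to $e$. By Lemma~\ref{lem:unique}, its joint outcomes for $|S|\le m$ are the $J^S$. So $P'_e\ket{\psi_T}=\ket{\psi_{T\cup\{e\}}}$ for $|T|\le m-1$, and $P'_e$ agrees with $P_e$ on $V$. Only finitely many labels $\lambda$ have a nonzero branch in either decomposition, and each is distinguished from the others by finitely many questions. Applying the corresponding projectors to $\ket\psi$ shows that the branches labeled $\lambda$ are equal.

For the last two parts, fix $\Omega_a$ and sets $T,T'$ of at most $m-1$ questions. Let $S$ consist of $\Omega_a$ and the observables asked about in $T\cup T'$, so that $\eta(J^S)\le2m\epsilon$. Note that $\ket{\psi_\lambda}$ lies in $P_{(a,\lambda_a)}V$, and that $P_{(a,i)}V$ is spanned by the vectors $\ket{\psi_{T\cup\{(a,i)\}}}$.

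\emph{Part (i).} By \eqref{eq:small},
\[
\Pr[\G\supseteq\F]=p^{|\F|}\ge p^{R-R_0}>\eta(J^S).
\]
Some region disjoint from $\F$ therefore records $J^S$, and hence so does $\Fb$. By Lemma~\ref{lem:pass}, any record of $\Omega_a$ on $\F$ satisfies $\Pi^\F_{a:i}\ket{\psi_T}=\ket{\psi_{T\cup\{(a,i)\}}}$. Since $T$ was arbitrary, $\Pi^\F_{a:i}$ agrees with $P_{(a,i)}$ on $V$, and so respects the decomposition.

Also, by Lemma~\ref{lem:sep}, $\Fb$ separates $\ket{\psi_{T\cup\{(a,i)\}}}$ from $\ket{\psi_{T'\cup\{(a,j)\}}}$ for $i\ne j$. By linearity, no operator on $\F$ has a matrix element between $P_{(a,i)}V$ and $P_{(a,j)}V$. Two distinct branches disagree on some $\Omega_a$, which completes (i).

\emph{Part (ii).} Since $\eta(J^S)\le1/8$, there is a choice of $\G$ for which $\F\cap\G$ records $\Omega_a$ and $\Gb$ records $J^S$. By Lemma~\ref{lem:pass}, $\F\cap\G$ reads $\Omega_a$ in $J^S$, and hence so does $\F$. Thus $\F$ separates $\ket{\psi_{T\cup\{(a,i)\}}}$ from $\ket{\psi_{T'\cup\{(a,j)\}}}$ for $i\ne j$. The choice of $\G$ may depend on $T$ and $T'$, but this conclusion does not mention $\G$. By linearity, $\F$ separates $P_{(a,i)}V$ from $P_{(a,j)}V$, and Lemma~\ref{lem:sep} provides the record.
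\end{proof}

\section{Appendix C: Shor states at the threshold}

Take $M$ blocks of $M'$ qubits each, and leave any remaining qubits in the state $\ket0$. With $\ket{\bar\pm}=(\ket0^{\otimes M'}\pm\ket1^{\otimes M'})/\sqrt2$, consider the Shor-code state
\begin{equation}
\label{eq:shor}
\ket\psi=\frac{\ket{\bar+}^{\otimes M}+i\ket{\bar-}^{\otimes M}}{\sqrt2}.
\end{equation}
Let $\Omega_0$ be the decomposition into the two terms shown. It is recorded on each block. For $b=1,\dots,M$, let $\Omega_b$ be the common bit value of the qubits in block $b$. It is recorded by Pauli $Z$ on any one site of that block. For every $q\in(0,1)$,
\begin{equation}
\label{eq:shorfail}
\delta_q(\Omega_b)\le(1-q)^{M'},\qquad\delta_q(\Omega_0)\le e^{-Mq^{M'}} .
\end{equation}

\begin{lemma}
\label{lem:shor}
No joint decomposition of $\Omega_0,\dots,\Omega_M$ is respected by a single-site $Z$ record from every block.
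\end{lemma}

\begin{proof}
Let $\ket\phi=(\ket{\bar+}^{\otimes M}-i\ket{\bar-}^{\otimes M})/\sqrt2$ be the difference of the two branches of $\Omega_0$. Let $Z$ be the product of $M$ single-site records, one from each block. It exchanges $\ket{\bar+}^{\otimes M}$ and $\ket{\bar-}^{\otimes M}$, so $Z\ket\psi=i\ket\phi$ and $\matrixel{\phi}{Z}{\psi}=i$. If these records respected a joint decomposition, both $\ket\phi$ and $Z\ket\psi$ would have the form $\sum_\lambda\pm\ket{\psi_\lambda}$. Their inner product would then be real.
\end{proof}

The lemma places no condition on the records of $\Omega_0$. It also applies to any larger set of observables, since a joint decomposition of that set can be coarse-grained to these $M+1$.

\begin{sharpness}\statementconv\end{sharpness}

\begin{proof}
Set $M=\lceil M'p^{-M'}\rceil$, and take $M'$ as large as possible subject to $MM'\le n$. Then
\[
M'=\log_{1/p}n-2\log_{1/p}\ln n+O(1).
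\]
By \eqref{eq:shorfail} and $e^{-1}<1-p$, all $M+1$ observables have $R_p\ge M'$. Lemma~\ref{lem:shor} gives the first claim.

Now suppose that a joint decomposition $J$ had $\eta(J)\le1/4$. For large $n$, the region $\G$ meets any given block with probability above $1/4$. So for each block there is a $\G$ that meets it while $\Gb$ records $J$. By Lemma~\ref{lem:pass}, a single-site $Z$ record in that block respects $J$. This contradicts Lemma~\ref{lem:shor}.
\end{proof}

\begin{cor}\statementcor\end{cor}

\begin{proof}
Let $c<\ln2$. Fix an integer $k\ge5$ with $c<(1-1/k)\ln2$, and define $p$ by $1-p=(1-f)^k$. For large $n$ we have $p\le1/2$. The union of $k$ independent $f$-random regions is $p$-random, so every member of $\A$ has $\delta_p\le2^{-k}$, i.e., $R_p\ge kh$. As $n\to\infty$,
\[
h\sim\frac{\ln2}{kc}\,\frac{\ln n}{\ln\ln n},\qquad\log_{1/p}(16m)\sim\frac{\ln n}{\ln\ln n}.
\]
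By the choice of $k$, it follows that $kh\ge R_0+1$ for large $n$. Main Result 2 applies with $R=kh$, and part (i) covers all single-site records.

Let $c>\ln2$. In \eqref{eq:shor}, take $M'=\lceil(\ln2)/f\rceil$ and $M=\lceil f^{-M'}\rceil$. By \eqref{eq:shorfail} with $q=f$, all $M+1$ observables belong to $\A$. Since $\ln(MM')\sim c^{-1}\ln2\,\ln n$, the blocks fit within $n$ qubits for large $n$. Lemma~\ref{lem:shor} completes the proof.
\end{proof}

\end{document}
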